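# Homological mirror symmetry for closed surfaces over ℤ, without split closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel and Efimov proved homological mirror symmetry for closed surfaces of genus $g\ge2$ over $\mathbb C$, after split-closing both categories. We prove it over $\mathbb Z$ and over every field, with no split closure on either side. The mirror is the completion of their surface along its compact components. We also determine the characteristics in which their original statement holds.

## 1. Introduction

Let $M$ be a closed oriented surface of genus $g\ge 2$, and put
$$n=2g+1,\qquad W=-xyz+x^n+y^n+z^n .$$
Give $x,y,z$ the *weights* $1,1,-2\in\mathbb Z/n$. This defines an action of $\mu_n$ on $\mathbb A^3$. Let $X\to\bar X=\mathbb A^3/\mu_n$ be the toric crepant resolution recalled in §5, and let $H=\{W=0\}\subset X$. These schemes are defined over $\mathbb Z$. We write $D_{sg}$ for the singularity category and $\overline{D_{sg}}$ for its split closure.

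### Previous results

Seidel [Se] for $g=2$ and Efimov [Ef] for $g\geq3$ proved
$$D^\pi\mathcal F(M;\mathbb C)\simeq\overline{D_{sg}}(H_{\mathbb C}).\tag{1.1}$$
Their proofs use Kontsevich formality, and hence characteristic zero. Seidel remarks that "the use of split-closures is unsatisfactory, since that process is known to lose information".

Cho–Hong–Lau [CHL] gave a geometric construction of a mirror functor. The strongest extension of (1.1) that I know is due to Pascaleff–Sibilla [PS]. They treat a large class of normal crossing mirrors, again in characteristic zero and with split closures. They also show that all objects are represented by immersed curves with brane structures. The results of Auroux–Smith [AS] and Wu–Zhang [WZ] on spherical objects and autoequivalences concern the split-closed category over the complex Novikov field. Mirror symmetry over $\mathbb Z$ is known in genus one [LPe, LPo].

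### The new result

Throughout, $R$ is a regular Noetherian domain of finite Krull dimension. Let $\mathcal F(M;R)$ be the Fukaya category of [Se, Ef] with coefficients in $R$. Its objects are balanced oriented *embedded* curves with a spin structure and a rank one local system of holonomy $\lambda\in R^\times$. For $R=\mathbb Z$ the holonomy can be absorbed into the spin structure, so these are exactly the objects of [Se, Ef]. Put $D^b\mathcal F=H^0\mathrm{Tw}\,\mathcal F$, and let $D^\pi\mathcal F$ be its split closure.

Put $S=R[[x,y,z]]$ and $\mathfrak m=(x,y,z)$. Let $S_i$ be the weight $i$ part of $S$. Let $\mathrm{MF}_R$ be the $\mathbb Z/2$-graded dg category of weight-graded matrix factorizations of $W$ on finitely generated projective $S$-modules. Finally, put
$$\widehat H_R=H_R\times_{\bar X_R}\operatorname{Spec}S_0,\qquad u=1-n^3(xyz)^{n-3},\qquad H_R^\circ=H_R\setminus\{u=0\}.$$

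**Theorem.** *Let $g\geq 2$.*

1. *For every $R$, the $A_\infty$-category $\mathrm{Tw}\,\mathcal F(M;R)$ is quasi-equivalent to a full subcategory of $\mathrm{MF}_R$ that split-generates. Moreover,*
$$D^\pi\mathcal F(M;R)\simeq\overline{D_{sg}}(\widehat H_R)\simeq\overline{D_{sg}}(H^\circ_R).$$

2. *If $R$ is $\mathbb Z$, a field, or any other Euclidean domain, then $\mathrm{Tw}\,\mathcal F(M;R)$ is quasi-equivalent to all of $\mathrm{MF}_R$. In particular*
$$D^b\mathcal F(M;R)\simeq D_{sg}(\widehat H_R),$$
*and both categories are already split-closed.*

3. *For a field $k$, an equivalence $D^\pi\mathcal F(M;k)\simeq\overline{D_{sg}}(H_k)$ exists if and only if $2g-2\neq0$ in $k$ or $\operatorname{char}k=3$.*

The case $k=\mathbb C$ of part 3 is (1.1). The literal analogue of (1.1) fails in characteristic $2$ for every genus.

Over fields of characteristic zero, the split-closedness in part 2 is closely related to the geometrization theorem of [PS]. The statements over $\mathbb Z$ and in positive characteristic are, to my knowledge, new. They include the primes dividing $n$, where $\mu_n$ is non-reduced and $W$ has non-isolated critical points.

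### Method

In §3 we replace formality by an integral obstruction argument, in the spirit of Sheridan's versality results [Sh]. Related deformations of exterior algebras were classified over arbitrary rings by J. Smith [Sm]. To avoid dividing by $n$, we use automorphisms of the quotient stack as well as changes of coordinates.

Section 4 combines ideas of Dyckerhoff [Dy] and Orlov [Or2] with the idea of automatic generation [Ga].

To remove the split closures, we show that the relevant Grothendieck group is controlled by the class group of a cusp singularity. The discrete part of this class group has order $n^2(n-3)$, and we realize more than half of its elements by explicit simple closed curves. This step was suggested by Kahn's work on reflexive modules [Ka] and by the correspondence between loops and Cohen–Macaulay modules in [CJKR].

## 2. Input from Floer theory

We use the sign conventions of [Se, Ef]. The structure constants defined in [Ef, §10], following [Se], are finite signed counts. They therefore define $\mathcal F(M;\mathbb Z)$. Weighting them by holonomies defines $\mathcal F(M;R)$, compatibly with base change. We use the following standard facts.

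**(F1)** Morphism complexes are free of finite rank. Every essential simple closed curve is isotopic to a balanced one. The balanced representative is unique up to Hamiltonian isotopy, which does not change the isomorphism class of an object.

**(F2)** $HF((\gamma,\lambda),(\gamma,\lambda'))$ is the cohomology of $S^1$ with coefficients in the local system of holonomy $\lambda'/\lambda$.

**(F3)** The Euler characteristic of a Floer complex is, up to a fixed sign, the algebraic intersection number. For non-isotopic curves, the Floer complex is homotopy equivalent to a free module with zero differential, whose rank is the geometric intersection number. Indeed, one may define balancing by the connection form of a hyperbolic metric. Geodesics are then balanced, and they bound no bigons.

**(F4)** Composition, followed by taking the coefficient of the point class in $\hom(L,L)$, induces a quasi-isomorphism $\hom(Y,L)\to\hom(L,Y)^\vee[1]$.

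We also use the configuration and the integer polygon counts of [Se, §10] for $g=2$ and [Ef, §11] for $g\ge3$.

**(F5)** The surface $M$ is a $\mathbb Z/n$-cover of a sphere, totally ramified at three points $P_1,P_2,P_3$, with local monodromies $1,1,-2$. There are objects $L_i$, $i\in\mathbb Z/n$, which are the lifts of one immersed curve with three double points. The complement of this immersed curve consists of two triangles and three bigons. Each bigon contains one branch point and shares one side with each triangle.

Write $(x_1,x_2,x_3)=(x,y,z)$. Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on odd generators $\xi_1,\xi_2,\xi_3$. Put
$$\Gamma=\mathbb Z^3/\bigl(n\mathbb Z^3+\mathbb Z(1,1,1)\bigr),$$
and give $x_j$ and $\xi_j$ the $\Gamma$-degrees $e_j$ and $-e_j$. This refines the weight grading. For a multilinear map $\alpha$ on $\Lambda$, put
$$\langle\alpha\rangle=\alpha(v,\dots,v)\in\mathbb Z[x,y,z]\otimes\Lambda,\qquad v=\textstyle\sum x_j\xi_j.$$

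**(F6)** There is a $\Gamma$-homogeneous $A_\infty$-structure $\mu$ on $\Lambda$ with
$$\mu^1=0,\quad \mu^2(a,b)=(-1)^{|b|}a\wedge b,\quad\langle\mu^3\rangle=-xyz,\quad\mu^n(\xi_j,\dots,\xi_j)=1.$$
In the full subcategory $\mathcal A$ on the $L_i$, the module $\hom(L_i,L_j)$ is the weight $j-i$ part of $\Lambda$, and the operations are given by $\mu$.

## 3. The Floer algebra over ℤ

In this section $R=\mathbb Z$.

Let $x'_1,x'_2,x'_3$ be generators of $\mathfrak m$ of weights $1,1,-2$, and let $w_j\in\mathfrak m$ have the opposite weights. The associated *Koszul factorization* of $\sum x_j'w_j$ is
$$S\otimes\Lambda(\theta_1,\theta_2,\theta_3),\qquad \delta=\sum_j (x_j'\partial_j+w_j\theta_j),\qquad\partial_j=\partial/\partial\theta_j .$$
Here $\theta_j$ is odd and otherwise graded like $x_j$.

### Hochschild cohomology

The map $\alpha\mapsto\langle\alpha\rangle$ identifies the arity $d$ Hochschild cohomology of the graded algebra $\Lambda$ with the homogeneous $\Lambda$-valued polynomials of degree $d$. This holds over $\mathbb Z$. The map is restriction from the bar resolution to the Koszul resolution, whose generators are the symmetric tensors in the $\xi_j$, and the resulting cochain complex has zero differential.

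These groups are torsion-free. Their Gerstenhaber bracket can therefore be computed in characteristic zero, where it is the Schouten bracket [Se, §3]. So the bracket with $\mu^3$ is, up to a sign in each exterior degree, the contraction $\iota$ with $d(xyz)$.

Call a monomial *mixed* if it involves at least two variables. We need two facts.

* **(H1)** Every mixed monomial is $\iota$ of a vector field, since it is divisible by $yz$, $xz$ or $xy$.
* **(H2)** If $\beta=\beta_1\xi_2\xi_3+\beta_2\xi_3\xi_1+\beta_3\xi_1\xi_2$ satisfies $\iota\beta=0$, then $\beta=\iota(f\xi_1\xi_2\xi_3)$ for a unique $f$. Indeed, the condition says $x\beta_1=y\beta_2=z\beta_3$, and this polynomial is then divisible by $xyz$.

### Minimal models

Consider potentials of the form
$$W'=-xyz+\sum_{j=1}^3\sum_{m\ge1}c_{jm}x_j^{mn},\qquad c_{jm}\in\mathbb Z.\tag{3.1}$$
Let $W'_d$ be the degree $d$ part. Let $K'$ be the Koszul factorization with $x_j'=x_j$ and $w_j=\sum_mc_{jm}x_j^{mn-1}$, except that $-yz$ is added to $w_1$.

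**Lemma 3.1.** *The dg algebra $\operatorname{End}_S(K')$ has a $\Gamma$-homogeneous minimal model $(\Lambda,\nu)$ with $\nu^2=\mu^2$. For $d\geq3$ one has $\nu^d=\nu^d_<+\nu^d_=$, where:*

* *$\nu^d_<$ depends only on the terms of $W'$ of degree less than $d$. It vanishes for $d=3$. For $d\le n$ it is homogeneous for the finer grading by $\mathbb Z^3/\mathbb Z(1,1,1)$.*
* *$\nu^d_=$ is linear in $W'_d$, and $\langle\nu_=^d\rangle=\pm W'_d$. The sign is $+$ when $d$ is odd.*

*Proof.* This is an integral version of the computation in [Ef, §7]; compare [Dy, Sm].

Write endomorphisms as sums of terms $f\theta^I\partial^J$. The differential is $d_0+d_1$, where $d_0=[\sum x_j\partial_j,-]$ and $d_1=[\sum w_j\theta_j,-]$. The operator $d_0$ is the Koszul differential on the factor $f\theta^I$. In one variable it has the contraction
$$x^m\mapsto x^{m-1}\theta\ \ (m\ge1),\qquad 1\mapsto0,\qquad x^m\theta\mapsto0.$$
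Tensoring these contractions gives a homotopy $h$ and a projection $p$ onto the subalgebra $\Lambda(\partial_1,\partial_2,\partial_3)$. Both are $\mathbb Z^3$-homogeneous. The map $h$ lowers polynomial degree by one and kills this subalgebra.

Homological perturbation expresses $\nu^d$ as a sum over trees with $d$ leaves. Trivalent vertices carry the product, bivalent vertices carry $d_1$, internal edges carry $h$, and the root carries $p$. The perturbation series converge $\mathfrak m$-adically.

Suppose a tree has $r$ bivalent vertices, which use terms of $W'$ of degrees $m_1,\dots,m_r\geq3$. It has $d+r-2$ internal edges. Since $p$ kills positive polynomial degree, the tree contributes only if
$$\sum_i(m_i-2)=d-2.$$
So either all $m_i<d$, or $r=1$ and $m_1=d$. These two cases define $\nu_<^d$ and $\nu_=^d$. For $d\le n$ the first case involves only the term $xyz$. This proves everything except the formula for $\langle\nu^d_=\rangle$.

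Insert $v=\sum v_j\partial_j$ at all leaves, where the $v_j$ are auxiliary commuting variables. Since $h$ kills products of leaves, a contributing tree with $r=1$ applies $d_1$ to one leaf and then attaches the other leaves one at a time. For $\eta=\sum\eta_j\theta_j$ we have $v\eta+\eta v=\sum v_j\eta_j$. The total contribution is therefore
$$\pm\, t^{d-1}\Bigl(\sum_j v_jw_j^{(d-1)}\Bigr),\qquad t(f)=\sum_j v_j(hf)_j,$$
where $w_j^{(d-1)}$ is the degree $d-1$ part of $w_j$.

If $f$ has positive degree in $x$, then $f=d_0hf=\sum x_j(hf)_j$. So $t(f)$ and $f$ agree after substituting $x=v$. Hence the contribution is $\pm W'_d(v)$. Each application of $t$ carries the same sign, so the overall sign depends only on the parity of $d$. Identifying $\xi_j$ with $\partial_j$ for all $j$, or with $-\partial_j$ for all $j$, makes it $+$ for odd $d$. ∎

**Proposition 3.2.** *There is a potential (3.1) with $c_{11}=c_{21}=c_{31}=1$ and a $\Gamma$-homogeneous $A_\infty$-isomorphism $F:(\Lambda,\mu)\to(\Lambda,\nu)$ with $F^1=\mathrm{id}$.*

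*Proof.* Every sequence $F$ of multilinear maps of the correct parities with $F^1=\mathrm{id}$ transports $\mu$ to a new $A_\infty$-structure. We call this a gauge transformation. All cochains below have $\Gamma$-degree zero. The monomials of $\Gamma$-degree zero are the products of $xyz,x^n,y^n,z^n$.

Suppose $d\ge3$, the terms of $W'$ of degree less than $d$ have been chosen, and $\mu$ has been gauge transformed so that $\mu^k=\nu^k$ for $k<d$. Put $\alpha=\mu^d-\nu^d$. The $A_\infty$-equations in arity $d+1$ show that $\alpha$ is a Hochschild cocycle. By parity, $\langle\alpha\rangle=f+\beta$, where $f$ is a function and $\beta$ is a bivector. We arrange that $\langle\alpha\rangle=0$.

For $d=3$ this already holds. For $d\ge4$, the equations in arity $d+2$ show that $[\mu^3,\alpha]$ is a coboundary. So $\iota\beta=0$, and (H2) applies to $\beta$. For $d=4$ we get $f=\beta=0$, because no monomial of degree $4$ or $2$ has $\Gamma$-degree zero.

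Let $d\geq5$. By Lemma 3.1 we can choose $W'_d$ so that $f$ contains only mixed monomials. By (H1) and (H2), there is a cocycle $\eta$ of arity $d-2$ with $\langle\alpha\rangle=\langle[\mu^3,\eta]\rangle$. The gauge transformation $\mathrm{id}\pm\eta$ leaves $\mu^k$ unchanged for $k<d$ and changes $\mu^d$ by $\pm[\mu^3,\eta]$. Terms quadratic in $\eta$ play no role, since they have arity at least $2d-4>d$. With the appropriate sign we obtain $\langle\alpha\rangle=0$.

Now $\alpha$ is a coboundary, and a gauge transformation of arity $d-1$ removes it. This completes the inductive step. The composite of all these gauge transformations stabilizes in each arity and defines $F$.

It remains to compute $c_{j1}$. Let $\mu$ again denote the original structure, and evaluate all maps on $(\xi_j,\dots,\xi_j)$. Parity and $\Gamma$-degree force $F^k$ to vanish there for $2\le k\le n-1$, and $\mu^k$ to vanish for $k\le n-2$. The functor equation in arity $n-1$ thus gives $\mu^{n-1}=\nu^{n-1}$ on these inputs. This value is zero, by the finer homogeneity in Lemma 3.1. The equation in arity $n$ now gives
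$$1=\mu^n(\xi_j,\dots,\xi_j)=\nu^n(\xi_j,\dots,\xi_j)=c_{j1},$$
since $\nu^n_<$ also vanishes on these inputs. ∎

### Removing the higher pure powers

Absorbing $x^{2n}$ into $x^n$ by a change of coordinates would require dividing by $n$. We use instead the $\mathbb Z$-graded ring
$$\widetilde S=\bigoplus_{m\in\mathbb Z}S_{m\bmod n}\,\tau^m .$$
Weight-graded $S$-modules are equivalent to $\mathbb Z$-graded $\widetilde S$-modules.

**Lemma 3.3.** *If $W'\in S_0$ and $W'\equiv W\pmod{\mathfrak m^{n+1}}$, then some graded automorphism of $\widetilde S$ preserving $\mathfrak m$ takes $W'$ to $W$.*

*Proof.* We use two kinds of automorphisms. The first are weight-preserving changes of coordinates, with $\tau$ fixed. For the second, take $e\in1+(\mathfrak m\cap S_0)$ and let $\sigma_e$ multiply the monomial $x^ay^bz^c\tau^m$ by $e^{(a+b-2c-m)/n}$. This defines a continuous ring map which is the identity on the $\mathfrak m$-adic associated graded ring, so it is an automorphism. It fixes $xyz$, and it multiplies $x^n,y^n,z^n$ by $e,e,e^{-2}$.

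Suppose $W'-W\in\mathfrak m^d$ with $d>n$, and work modulo $\mathfrak m^{d+1}$. A pure power in $W'-W$ has the form $-rx_j^n$, where $r$ is an integer multiple of $x_j^{d-n}$ and has weight zero. For $j=1,2$, apply $\sigma_{1+r}$. For $j=3$, apply $\sigma_{(1+r)^g}$ and then the substitution
$$z\mapsto(1+r)z,\qquad x\mapsto(1+r)^{-1}x,$$
and recall that $n-2g=1$. In each case $xyz$ is fixed exactly, the pure power is cancelled, and only mixed terms are introduced in degree $d$.

The mixed terms of degree $d$ are then cancelled by a substitution $x_j\mapsto x_j+f_j$ with $\deg f_j=d-2$, using (H1). Repeating this for all $d$ gives a convergent composite. ∎

This automorphism induces an isomorphism of dg categories of weight-graded factorizations. It takes $K'$ to a Koszul factorization $K$ of $W$. Let $\mathcal B\subset \mathrm{MF}_{\mathbb Z}$ be the full subcategory on the weight shifts $K(i)$. We have proved the following.

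**Corollary 3.4.** *Over $\mathbb Z$ there is an $A_\infty$-quasi-isomorphism $\mathcal A\to\mathcal B$ taking $L_i$ to $K(i)$.*

## 4. The mirror functor and generation

We return to general $R$, and keep the notation $K,\mathcal A,\mathcal B$ for the corresponding objects over $R$. Since $R$ has finite global dimension, acyclic $\mathbb Z/2$-graded complexes of projective modules are contractible. Quasi-isomorphic complexes of projectives are homotopy equivalent.

We use the theorem of Eisenbud, Buchweitz and Orlov [Ei, Bu, Or1]. It says that taking the cokernel identifies the homotopy category of graded factorizations of a nonzerodivisor in a regular ring of finite dimension with the graded singularity category of the hypersurface. Under this equivalence, $K$ corresponds to $R=S/\mathfrak m$, up to shift.

Let $\mathcal M\supset\mathrm{MF}_R$ be the dg category of graded factorizations $E$ on modules $P[[x,y,z]]$, where $P$ is an arbitrary graded projective $R$-module. Completed direct sums are coproducts in $H^0\mathcal M$. The reduction $\bar E=E/\mathfrak mE$ is a complex of projective $R$-modules.

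**Lemma 4.1.**

(a) *There is a natural quasi-isomorphism $\hom(K(-i),E)\to\bar E_i[1]$.*

(b) *If $\bar E$ is homotopy equivalent to a complex $P$ of projectives, then $E$ is isomorphic in $H^0\mathcal M$ to a factorization on $P[[x,y,z]]$.*

*Proof.* (a) The map is $f\mapsto f(\theta_1\theta_2\theta_3)\bmod\mathfrak m$. Filter the source by the $\mathfrak m$-adic order of the output minus the $\theta$-degree of the input. This filtration is complete. The associated graded complex is the tensor product of $\bar E$ with the dual Koszul complex of $x_1',x_2',x_3'$. Its lowest piece is the target of our map, and all other pieces are contractible.

(b) Homotopy equivalent complexes become isomorphic after adding contractible complexes. A contractible complex has the form $N\oplus dN$, with $d$ injective on $N$, and it lifts to a contractible factorization. So we may assume $\bar E=P\oplus N\oplus dN$. By completeness,
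$$E=P[[x,y,z]]\oplus N[[x,y,z]]\oplus\delta\bigl(N[[x,y,z]]\bigr)$$
as a module. The last two summands form a contractible subfactorization, and we take the quotient by it. ∎

By (a), Corollary 3.4 remains true after base change to $R$. By (a) and (b), the $K(i)$ are compact generators of $H^0\mathcal M$. Keller's theorem [Ke] then gives an equivalence
$$H^0\mathcal M\simeq D(\mathcal B)\simeq D(\mathcal A),\tag{4.1}$$
induced by quasi-equivalences of the enhancements. The compact objects are those split-generated by the $K(i)$.

**Lemma 4.2.** *Let $J=(W,\partial_xW,\partial_yW,\partial_zW)$. In $R[x,y,z,u^{-1}]$, and hence in $S$, the variables $x,y,z$ are nilpotent modulo $J$. The $K(i)$ split-generate $\mathrm{MF}_R$.*

*Proof.* Modulo $J$ we have $xyz=nx^n=ny^n=nz^n$. Multiplying the three equations gives $u(xyz)^3=0$, so $xyz$ is nilpotent. Then $(yz)^2=nx^{n-1}yz$ is nilpotent, and likewise $xy$ and $xz$ are. The equation $xW=0$ now shows that $x$ is nilpotent, and similarly for $y$ and $z$.

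The ideal $J$ acts null-homotopically on every finite factorization $E$. So $E$ is a summand of its tensor product with the Koszul complex on $x^N,y^N,z^N$, for $N$ a large multiple of $n$. In the singularity category, this tensor product is a bounded complex whose cohomology is killed by a power of $\mathfrak m$. Since $R$ is regular, it is split-generated by the modules $R(i)$. ∎

For $Y\in\mathrm{Tw}\,\mathcal F(M;R)$, let $\Phi(Y)\in\mathcal M$ correspond under (4.1) to the $\mathcal A$-module $\hom(-,Y)$. Then $\Phi(L_i)=K(i)$, and Lemma 4.1 gives the following.

**Corollary 4.3.** *Suppose each $\hom(L_i,Y)$ is homotopy equivalent to a free complex of finite rank $r_i$. Then $\Phi(Y)$ is isomorphic to a free factorization of total rank $\sum r_i$. In particular, $\Phi$ takes values in $\mathrm{MF}_R$ up to isomorphism.*

**Proposition 4.4.** *The $L_i$ split-generate $\mathcal F(M;R)$.*

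*Proof.* Let $Y$ be an object of $\mathcal F(M;R)$. By Corollary 4.3 and Lemma 4.2, the $\mathcal A$-module $\hom(-,Y)$ is perfect. The Yoneda lemma gives an exact triangle
$$Y'\to Y\to Y''\to Y'[1]$$
in $D^\pi\mathcal F$, where $Y'$ is split-generated by the $L_i$ and every $\hom(L_i,Y'')$ is acyclic.

By the Yoneda lemma again, the map in (F4) underlies a map of modules $\hom(-,L_i)\to\hom(L_i,-)^\vee[1]$. It is therefore a quasi-isomorphism on summands of twisted complexes too. So every $\hom(Y'',L_i)$ is acyclic, and the triangle splits. Since $HF^0(Y,Y)=R$ has no nontrivial idempotents, either $Y=Y'$ or $HF(L_i,Y)=0$ for all $i$. We exclude the second case.

By (F6), the Euler form on the $L_i$ is a circulant matrix with eigenvalues $(1-\zeta^{-1})^2(1-\zeta^2)$, where $\zeta^n=1$. Its rank is $n-1=2g$, so the $L_i$ span $H_1(M;\mathbb Q)$. By (F3), the second case cannot occur when $Y$ is non-separating.

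If $Y$ is separating, it has positive geometric intersection number with some non-separating curve. By (F3) their Floer cohomology is nonzero. That curve is split-generated by the $L_i$, so the second case is again impossible. ∎

It follows that $\Phi$ is cohomologically fully faithful. This proves the first assertion of part 1. Moreover, $\Phi$ is the extension of $\mathcal A\to\mathcal B$ to summands of twisted complexes. It therefore commutes, up to isomorphism, with any base change $R\to R'$ between rings of our class.

## 5. The resolution, and the proof of parts 1 and 3

Put $v_k=\frac1n(k,k,n-2k)$ for $0\le k\le g$. The fan of $X$ lies in the lattice $\mathbb Z^3+\mathbb Zv_1$. Its maximal cones are
$$\langle v_k,v_{k+1},e_1\rangle,\quad\langle v_k,v_{k+1},e_2\rangle\quad(0\le k<g),\qquad\langle v_g,e_1,e_2\rangle .$$
The scheme $X$ is smooth over $\mathbb Z$, and $\pi:X\to\bar X$ is projective. Over $\mathbb C$ it is the $\mu_n$-Hilbert scheme [Ef, §9].

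**Lemma 5.1.** *Let $B$ be a flat Noetherian algebra over $\mathcal O(\bar X_R)$. Then $D_{sg}(H_R\times_{\bar X_R}\operatorname{Spec}B)$ is equivalent to the weight-graded singularity category of $(R[x,y,z]/W)\otimes_{\mathcal O(\bar X_R)}B$.*

*Proof.* Let $A=\bigoplus_{i,j\in\mathbb Z/n}R[x,y,z]_{j-i}$. Modules over $A$ are weight-graded $R[x,y,z]$-modules, so $A$ has finite global dimension.

Let $\mathcal T$ be the sum of the $n$ tautological line bundles. One of them is $\mathcal O_X$. All are toric, hence defined over $\mathbb Z$. Over $\mathbb C$, the McKay correspondence [BKR] gives $R\mathrm{Hom}(\mathcal T,\mathcal T)=A$.

For any coefficient ring, the torus weight spaces of the cohomology of a toric line bundle on $X$ are reduced cohomology groups of subcomplexes of the triangulated triangle defining the fan. This is the Čech computation of [CLS, §9.1]. Planar complexes have torsion-free homology. Hence $R\mathrm{Hom}(\mathcal T,\mathcal T)=A$ over $R$ too.

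We check that $\mathcal T$ generates. For a line bundle $\mathcal L$, the $A$-complex $R\mathrm{Hom}(\mathcal T,\mathcal L)$ is perfect. So there is a triangle $\mathcal L'\to\mathcal L\to\mathcal L''$, where $\mathcal L'$ is split-generated by $\mathcal T$ and $R\mathrm{Hom}(\mathcal T,\mathcal L'')=0$. Both $X_R$ and $\bar X_R$ are Gorenstein over $R$ with trivial relative dualizing sheaf, so $\pi^!\mathcal O=\mathcal O$. Grothendieck duality gives $R\mathrm{Hom}(\mathcal L'',\mathcal T)=0$, and the triangle splits. But $\mathcal L$ is indecomposable, and $H^0(\mathcal L)\neq0$ because $\pi$ is birational with affine target. Thus $\mathcal L=\mathcal L'$, and $\mathcal T$ is a tilting bundle.

The pullback of a generator along an affine morphism is a generator. Since $B$ is flat and $W$ is a nonzerodivisor, the pullback of $\mathcal T$ to $H_R\times_{\bar X_R}\operatorname{Spec}B$ is tilting, with endomorphism algebra $(A/W)\otimes B$. The tilting equivalence identifies the bounded coherent derived categories and their perfect subcategories. Passing to quotients proves the lemma. ∎

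**Proof of part 1.** Taking $B=S_0$ gives $D_{sg}(\widehat H_R)\simeq H^0\mathrm{MF}_R$. Similarly, $D_{sg}(H_R^\circ)$ is the homotopy category of graded factorizations over $R[x,y,z,u^{-1}]$. By Lemma 4.2, its morphism modules are killed by a power of $\mathfrak m$. Completion is flat and does not change such modules. So completion is a fully faithful functor to $H^0\mathrm{MF}_R$. Its image contains the objects $R(i)$, which split-generate. ∎

**Proof of part 3.** By Lemma 5.1, $D_{sg}(H_k)$ is the homotopy category of graded factorizations over $k[x,y,z]$. By Lemma 4.2, the zero set of $J$ is the disjoint union of the origin and $V(J,u)$.

At a point of $V(J,u)$ we have $n\ne0$, $xyz\neq0$ and $0=W=(3-n)x^n$. So this set is empty unless $2g-2=0$ in $k$ and $\operatorname{char}k\ne3$. When it is empty, the proof of part 1 applies to $H_k$ and gives the equivalence.

Now suppose $2g-2=0$ in $k$ and $\operatorname{char}k\ne3$. Choose $t$, algebraic over the prime field, with $nt^{n-3}=1$. Then $(t,t,t)\in V(J,u)$. The group $\mu_n$ is étale and acts freely there, so this gives a non-regular point of $H_k$. Its structure sheaf is a nonzero object of $D_{sg}(H_k)$ killed by $u$.

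The weight zero part of $k[x,y,z]/J$ acts centrally on $D_{sg}(H_k)$. The idempotent separating the origin from $V(J,u)$ therefore decomposes $\overline{D_{sg}}(H_k)$ into a product of two nonzero categories. The category $D^\pi\mathcal F(M;k)$ has no such decomposition, because its split-generators $L_i$ are indecomposable and $HF(L_i,L_{i+1})\neq0$. ∎

## 6. Line bundles and K-theory on the cusp

Let
$$U_R=\operatorname{Spec}(S_0/W)\setminus V(\mathfrak m\cap S_0).$$
In this section $R$ is a Euclidean domain or $\mathbb Z[\lambda^{\pm1}]$.

### The exceptional cycle

Let $H_1,\dots,H_g\subset X$ be the divisors of the rays $v_1,\dots,v_g$, and let $D_1,D_2,D_3$ be those of $e_1,e_2,e_3$. The chart $X_k$ of the cone $\langle v_k,v_{k+1},e_1\rangle$ has coordinates
$$a=z^{k+1}/y^{n-2k-2},\qquad b=y^{n-2k}/z^k,\qquad t=x/y .$$
Exchanging $x$ and $y$ gives charts $X_k'$. The last chart $X_g$ has coordinates $\alpha=x/z^g$, $\beta=y/z^g$, $c=z^n$. Substitution gives
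$$W=\begin{cases}
b\,(1+t^n-at+a^nb^{n-3})&\text{on }X_0,\\
ab\,\bigl(-t+(1+t^n)a^{k-1}b^k+a^{n-2k-1}b^{n-2k-3}\bigr)&\text{on }X_k,\ 0<k<g,\\
c\,\bigl(1-\alpha\beta+c^{g-1}(\alpha^n+\beta^n)\bigr)&\text{on }X_g.
\end{cases}$$
Thus $H=H'+\sum H_k$, where $H'$ is defined by the factors in parentheses. Let $C=H'\cap\bigcup H_k$.

These equations show that $H'$ is smooth over $R$ along $C$. On $X_0$ use the derivative in $a$, and on $X_g$ use the derivative in $\alpha$. On the other charts use the derivative in $t$, except along $\{a=0\}\subset X_1$, where the derivative $1+t^n$ in $b$ is a unit.

They also show that $C$ is a cycle of $2g-2$ copies of $\mathbb P^1_R$, with the following components:

* $C_1\subset H_1$, which has coordinate $t$;
* for $1<k<g$, the fibres $C_k$ and $C_k'$ of $t:H_k\to\mathbb P^1$ over $0$ and $\infty$;
* the conic $C_g\subset H_g$, given by $\alpha\beta=1$ on $X_g$ and by $t=a^2$ on $X_{g-1}$.

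The nodes are the origins of the charts $X_k$ and $X_k'$ for $0<k<g$. At the nodes, $a$ and $b$ are étale coordinates on $H'$.

The divisors of $xyz$ and $W$ give
$$\mathcal O(-\textstyle\sum H_k)\cong\mathcal O(D_1+D_2+D_3)\cong\mathcal O(H').$$
By the first isomorphism, this bundle has degree $1+1+n$ on $C_1$ and $2+2+0$ on $C_g$. By the second, it has degree zero on $C_k$ and $C_k'$ for $1<k<g$, because $H'\cap H_k$ is a sum of fibres. Each component meets the rest of the cycle twice. So the self-intersection numbers in $H'$, in cyclic order, are
$$-(n+4),\ \underbrace{-2,\dots,-2}_{g-2},\ -6,\ \underbrace{-2,\dots,-2}_{g-2}.$$

Let $\Delta$ be the cokernel of the intersection matrix, and put $m=g-1$. Each chain of $(-2)$-curves has determinant $\pm m$. Taking the Schur complement of the two chains gives
$$|\Delta|=m^2\det\begin{pmatrix}n+2+\frac2m&-\frac2m\\-\frac2m&4+\frac2m\end{pmatrix}=n^2(n-3).\tag{6.1}$$

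Put $Z=H'_R\times_{\bar X_R}\operatorname{Spec}S_0$. This scheme is projective over $S_0$ with fibres of dimension at most one, and $Z\setminus C=U_R$. Every nonempty closed subset of $Z$ meets $C$. In particular $Z$ is regular and connected. Let $I=\mathcal O_Z(-C)$.

**Lemma 6.1.** *If a line bundle $\mathcal L$ on $Z$ has nonnegative degree on every component of $C$, then $H^1(Z,\mathcal L\otimes I)=0$. Moreover $\operatorname{Pic}Z=\operatorname{Pic}C$, and there is an exact sequence, natural in $R$,*
$$1\to R^\times\to\operatorname{Pic}U_R\to\Delta\to0.\tag{6.2}$$

*Proof.* A line bundle on $C$ whose degrees are nonnegative and not all zero has no $H^1$. Over a field this follows from Serre duality, since $\omega_C$ is trivial. Over $R$ it follows by cohomology and base change.

This applies to $\mathcal L\otimes I^j/I^{j+1}$ for all $j\geq1$. The theorem on formal functions then gives the first claim. Taking $\mathcal L=\mathcal O$ shows that line bundles on $C$ extend uniquely to all thickenings of $C$, and that isomorphisms between them lift. Grothendieck's existence theorem gives $\operatorname{Pic}Z=\operatorname{Pic}C$.

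Gluing around the cycle exhibits $\operatorname{Pic}C$ as an extension of the group $\mathbb Z^{2g-2}$ of degrees by $R^\times$. Finally, $\operatorname{Pic}U_R$ is the quotient of $\operatorname{Pic}Z$ by the classes of the components of $C$. Their intersection matrix is nondegenerate, which gives (6.2). ∎

### The Grothendieck group

We use Hanna's theorem [Ha]: *over a Euclidean domain $R$, every vector bundle on $\mathbb P^1_R$ has a filtration whose quotients are line bundles.* We also use Seshadri's theorem that finitely generated projective modules over $R[t]$ are free when $R$ is a principal ideal domain.

**Proposition 6.2.** *If $R$ is Euclidean, then $K_0(U_R)$ is generated by line bundles, and $\mathcal L\mapsto[\mathcal L]-[\mathcal O]$ is a homomorphism $\operatorname{Pic}U_R\to K_0(U_R)$.*

*Proof.* Since $Z$ is regular, restriction to $U_R$ is surjective on $K_0$ and on $\operatorname{Pic}$. So it suffices to prove both claims for $Z$.

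*Step 1: subbundles on one component.* Let $\mathcal V$ be a bundle of rank $r\ge2$ on $\mathbb P^1_R$, with coordinate $t$. Choose a line subbundle by Hanna's theorem. Extend a generator $s_1$ of this subbundle over $\mathbb A^1$ to a basis $s_1,\dots,s_r$ of $\mathcal V|_{\mathbb A^1}$. For some $d$, the section $t^{-d}s_1$ extends over $\infty$ with a unimodular value $w$.

Call a section $s$ over $\mathbb A^1$ *good of order $d$* if $t^{-d}s$ extends over $\infty$ with this same value $w$. If $s_j$ is good and $a\in R$, then for all large $N$ the operation
$$s_i\mapsto s_i+(t^N+a)s_j\qquad(i\neq j)$$
makes $s_i$ good, with order tending to infinity with $N$. So we can first make every basis vector good. We can then perform any sequence of elementary operations on the basis at $t=0$ while keeping every basis vector good.

Over a Euclidean domain, elementary matrices act transitively on unimodular vectors. Hence $\mathcal V$ has line subbundles of arbitrarily negative degree whose fibre at $\infty$ is $Rw$ and whose fibre at $0$ is any prescribed rank one direct summand.

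*Step 2: subbundles on $Z$.* Let $\mathcal V$ now be a bundle of rank at least two on $Z$. Choose coordinates on the components of $C$ so that the point $\infty$ of each is the point $0$ of the next. Choose $w$ as in Step 1 on each component. Then prescribe each fibre at $0$ to be the line $Rw$ of the preceding component. The resulting subbundles glue to a line subbundle $\mathcal N^{-1}\subset\mathcal V|_C$, where all degrees of $\mathcal N$ are as large as we wish. Extend $\mathcal N$ to $Z$ by Lemma 6.1.

The bundle $\mathcal V$ is a quotient of a finite sum of line bundles, and $H^2$ vanishes for coherent sheaves on $Z$. So Lemma 6.1 gives $H^1(\mathcal V\otimes\mathcal N\otimes I)=0$ once the degrees of $\mathcal N$ are large. The inclusion therefore lifts to a map $\mathcal N^{-1}\to\mathcal V$ on $Z$. Its zero locus is closed and misses $C$, so it is empty. By induction on the rank, $\mathcal V$ is filtered by line bundles. This proves the first claim.

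*Step 3: additivity.* We must show that $(1-[\mathcal L])(1-[\mathcal N])=0$ for all line bundles $\mathcal L,\mathcal N$. When one of the two bundles is fixed, the choices of the other that satisfy this equation form a subgroup of $\operatorname{Pic}Z$. So we may assume that $0<\deg\mathcal L<\deg\mathcal N$ on every component of $C$.

A section of a line bundle on $C$ is a collection of polynomials, one for each component, with matching conditions on their leading and constant coefficients. Choose a section $(f_j)$ of $\mathcal L|_C$ for which these coefficients are all units. The leading and constant coefficients of $1+f_jh_j$ can be prescribed arbitrarily, by choosing $h_j$ of degree at most $\deg\mathcal N-\deg\mathcal L$. So $\mathcal N|_C$ has a section of the form $(1+f_jh_j)$.

These two sections have no common zero. By Lemma 6.1 they lift to $Z$, where they still have no common zero. Their Koszul complex is exact, which gives the required equation. ∎

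The weight of each variable generates $\mathbb Z/n$. So $\operatorname{coh}U_R$ is the quotient of the category of finitely generated graded $S/W$-modules by the modules killed by a power of $\mathfrak m$. For Euclidean $R$, the classes of the latter modules are generated by the $[R(i)]$. Thus $K_0(U_R)$ surjects onto $K_0(H^0\mathrm{MF}_R)/\langle [K(i)]\rangle$, and $[\mathcal O]$ maps to zero. Proposition 6.2 now gives the following.

**Corollary 6.3.** *For Euclidean $R$ there is a surjective homomorphism*
$$\operatorname{Pic}U_R\to K_0(H^0\mathrm{MF}_R)\big/\bigl\langle[K(i)]:i\in\mathbb Z/n\bigr\rangle.$$
*If the cokernel of a factorization $E$ restricts to a line bundle on $U_R$, then this line bundle maps to $[E]$.*

## 7. Removing the split closures

**Lemma 7.1.** *There is a set $\mathcal C$ of more than $|\Delta|/2$ simple closed curves on $M$ with the following properties. Each meets $\bigcup L_i$ transversally in at most six points, away from the double points. Their homology classes are nonzero, distinct up to sign, and different from all $\pm[L_i]$.*

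*Proof.* Choose one of the two triangles in (F5). Join its centre to the three branch points by arcs, each crossing one side of the triangle. The preimage of this tripod is a complete bipartite graph in $M$, with vertices $P_1,P_2,P_3$ and $T_a$, $a\in\mathbb Z/n$. Each edge meets $\bigcup L_i$ once. Consider the closed paths
$$\gamma(a,b,c):\quad P_2\to T_a\to P_3\to T_{b-1}\to P_1\to T_c\to P_2 .$$
The complement of the graph consists of $n$ discs. The local monodromies are $1,1,-2$, so with a suitable indexing the boundaries of these discs are the paths $\gamma(c+1,c,c)$.

Let $\epsilon_a$, $a\in\mathbb Z/n$, be a basis of $\mathbb Z^n$. Define a $\mathbb Z^n$-valued cochain $\rho$ on the graph by
$$\rho(P_1\to T_a)=-\epsilon_{a+1},\qquad\rho(P_2\to T_a)=\epsilon_a,\qquad\rho(P_3\to T_a)=0.$$
Then
$$\rho(\gamma(a,b,c))=\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_{c+1}.\tag{7.1}$$
So $\rho$ vanishes on the boundaries of the discs and descends to $H_1(M;\mathbb Z)$.

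Suppose $a,b\notin\{c,c+1\}$. Then $\gamma(a,b,c)$ is embedded unless $a=b-1$, and in that case $\gamma(b,a,c)$ is embedded. So every such vector (7.1) is realized by an embedded hexagon. There are $n(n-1)(n-2)/2$ of these vectors. The negative of one of them is again in the list exactly when $a$ and $b$ are consecutive. This accounts for $n(n-3)/2$ opposite pairs.

The embedded quadrilaterals $P_2\to T_a\to P_3\to T_b\to P_2$, for $a\ne b$, realize the vectors $\epsilon_a-\epsilon_b$. Up to sign, these give $n(n-1)/2$ further values.

Choose one curve for each value up to sign, and discard the at most $n$ curves with values $\pm\rho(L_i)$. The number of remaining curves is at least
$$\frac{n(n-1)(n-2)}2-\frac{n(n-3)}2+\frac{n(n-1)}2-n=\frac{n^2(n-3)}2+n.$$
By (6.1), this exceeds $|\Delta|/2$. ∎

Replace each $\gamma\in\mathcal C$ by a balanced representative, and fix an orientation and a spin structure on it.

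**Lemma 7.2.** *There is an injection $d:\mathcal C\to\Delta$ with the following property. Let $R$ be Euclidean, $\gamma\in\mathcal C$ and $\lambda\in R^\times$. After a shift depending only on $\gamma$, the object $\Phi(\gamma,\lambda)$ is represented by a factorization whose cokernel restricts to a line bundle $\mathcal L(\gamma,\lambda)$ on $U_R$. As $\lambda$ varies, these line bundles fill the fibre of $\operatorname{Pic}U_R\to\Delta$ over $d(\gamma)$.*

*Proof.* First work over $\mathbb Z[\lambda^{\pm1}]$, with the universal holonomy $\lambda$. The curve $\gamma$ is not isotopic to any $L_i$, and its geometric intersection numbers with the $L_i$ sum to at most six. By (F3) and Corollary 4.3, $\Phi(\gamma,\lambda)$ is a pair $(\varphi,\psi)$ of square matrices of size at most three.

On the regular connected scheme $U$, the cokernels of $\varphi$ and $\psi$ are infinite syzygies, hence vector bundles. Their ranks add up to the size of the matrices. Over $\mathbb C$, the cokernel of a factorization is a maximal Cohen–Macaulay module of dimension two or is zero. It is therefore determined by its restriction to $U_{\mathbb C}$. Since $\Phi(\gamma,1)\neq0$ over $\mathbb C$, neither rank is zero. So one of the two ranks equals one.

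After shifting if necessary, we obtain a line bundle $\mathcal L(\gamma,\lambda)$. Let $d(\gamma)$ be its image in $\Delta$. For general $R$ and $\lambda\in R^\times$, define $\mathcal L(\gamma,\lambda)$ by base change. Both $\Phi$ and cokernels commute with base change.

Over $\mathbb Z[\lambda^{\pm1}]$, the ratio $\mathcal L(\gamma,\lambda)\otimes\mathcal L(\gamma,1)^{-1}$ becomes trivial at $\lambda=1$. By the naturality of (6.2), it is a unit of $\mathbb Z[\lambda^{\pm1}]$ with value $1$ at $\lambda=1$. So it equals $\lambda^m$ for some integer $m$.

By (F2), the objects $(\gamma,\lambda)$ for $\lambda\in\mathbb C^\times$ are pairwise non-isomorphic. Over $\mathbb C$ the line bundle determines the object, so $\lambda\mapsto\lambda^m$ is injective on $\mathbb C^\times$. Hence $m=\pm1$. This shows that the line bundles fill the fibre over $d(\gamma)$, for every $R$.

Finally, suppose $d(\gamma)=d(\gamma')$. Over $\mathbb C$ we then have $\mathcal L(\gamma,\lambda)\cong\mathcal L(\gamma',1)$ for some $\lambda$. So $(\gamma,\lambda)$ and $(\gamma',1)$ are isomorphic up to shift. By (F3), this forces $[\gamma]=\pm[\gamma']$, and hence $\gamma=\gamma'$. ∎

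**Proof of part 2.** Consider the subgroup of $\operatorname{Pic}U_R$ generated by the line bundles $\mathcal L(\gamma,\lambda)$. By Lemma 7.2 it contains $R^\times$. By Lemmas 7.1 and 7.2, its image in $\Delta$ has more than $|\Delta|/2$ elements, so this image is all of $\Delta$. The subgroup is therefore all of $\operatorname{Pic}U_R$.

Since $\Phi(L_i)=K(i)$, Corollary 6.3 shows that
$$K_0(D^b\mathcal F(M;R))\to K_0(H^0\mathrm{MF}_R)$$
is surjective.

A triangulated subcategory is called *dense* if every object of the ambient category is a summand of one of its objects. Thomason's theorem [Th, Theorem 2.1] says that a strictly full dense triangulated subcategory is determined by the image of its Grothendieck group. By part 1, the essential image of $\Phi$ is dense. Hence it is all of $H^0\mathrm{MF}_R\simeq D_{sg}(\widehat H_R)$, and $\Phi$ is a quasi-equivalence.

It remains to show that this category is split-closed. Idempotents split in $H^0\mathcal M$. If $E$ is a summand of a finite factorization, then $\bar E$ has finitely generated cohomology. Since $R$ is a principal ideal domain, $\bar E$ is homotopy equivalent to a free complex of finite rank. By Lemma 4.1(b), $E$ is isomorphic to a finite factorization. ∎

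**Remark.** Over $\mathbb C$, the local systems in part 2 cannot be omitted. The determinant maps $K_0(H^0\mathrm{MF}_{\mathbb C})$ onto the quotient of $\operatorname{Pic}U_{\mathbb C}$ by the finite subgroup of weight shifts of $\mathcal O$. This quotient is uncountable by (6.2), while there are only countably many balanced curves with spin structures up to isomorphism. Over $\mathbb Z$, those curves already generate.
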